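\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Short counting proofs for the range of random Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I\c{s}\i k and Park (2024) proved that if every ball of radius $r-1$ in a connected $n$-vertex graph has at most $c\log n$ vertices, then a random $M$-Lipschitz function typically has range at least $Mr/2$, uniformly in $M$. We prove this by a single double count, which works for all $M$ and all $c<1/2$. We also replace the entropy proof of their second main result, flatness on the layered cycle $C_{n,k}$, by a direct count that gives a stronger bound.
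\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

This note revisits the work of I\c{s}\i k and Park \cite{IP} on the range of random Lipschitz functions, which builds on that of Benjamini, Yadin, and Yehudayoff \cite{BYY}. Let $G=(V,E)$ be a finite connected graph and $M$ a positive integer. A function $f:V\to\Z$ is \textit{$M$-Lipschitz} if $|f(u)-f(w)|\le M$ whenever $u$ and $w$ are adjacent. Given a root $v_0\in V$, let $\Lip_{v_0}(G;M)$ be the set of $M$-Lipschitz functions that vanish at $v_0$. Its continuous counterpart $\Lip_{v_0}(G;\infty)$ is the polytope of functions $f:V\to\R$ that vanish at $v_0$ and change by at most $1$ along each edge. In both models the \textit{range} of $f$ is
\[R(f):=\max f-\min f+1.\]
We write $f\in_R X$ when $f$ is uniform on $X$ (with respect to Lebesgue measure in the continuous model). The ball $\{u:\dist(u,v)\le r\}$ is denoted by $B_r(v)$, and $\log$ means $\log_2$.

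Our main purpose is to give a short proof of the following form of \cite[Theorem 1.1]{IP}, which says that small balls force a large range.

\begin{thm}\label{thm.main}
Let $G$ be a connected $n$-vertex graph with root $v_0$, let $M$ and $r$ be positive integers, and suppose that $m:=\max_{v\in V}|B_{r-1}(v)|$ is less than $n$. Then, for $f\in_R\Lip_{v_0}(G;M)$,
\begin{equation}\label{eq.main}
\pr\left[R(f)<\frac{Mr}{2}+1\right]\le\frac{m4^m}{n-m}.
\end{equation}
In particular, if $c<1/2$ is fixed and $m\le c\log n$, then
\[\pr\left[R(f)<\frac{Mr}{2}\right]\le n^{2c-1}\log n=o_n(1).\]
\end{thm}

\noindent The last bound does not depend on $G$, $M$ or $r$. In \cite{IP} the conclusion is stated for some absolute $c>0$, with the remark that $c$ may be close to $1/2$ when $M$ is large. Here every $c<1/2$ works for every $M$.

Lower bounds of this kind complement the flatness theorem of Peled, Samotij, and Yehudayoff \cite{PSY}, who showed that on sufficiently good expanders the range is typically $O(M\log\log n)$. Their expansion hypothesis was weakened by Krueger, Li, and Park \cite{KLP}. These upper bounds restrict $M$ in terms of the degree. Since \eqref{eq.main} has no such restriction, it passes to the continuous model, and we recover \cite[Theorem 1.3]{IP}.

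\begin{thm}\label{thm.real}
With $G$, $v_0$, $r$ and $m$ as in Theorem \ref{thm.main}, let $f\in_R\Lip_{v_0}(G;\infty)$. Then
\[\pr\left[R(f)<\frac r2+1\right]\le\frac{m4^m}{n-m}.\]
\end{thm}

The only earlier proof of \cite[Theorem 1.1]{IP} that we know of is the original one. It follows the scheme used in \cite[Theorem 2.1]{BYY} for $\Z$-homomorphisms (integer functions that change by exactly $1$ along each edge). One packs many disjoint balls into $G$, conditions on the values outside their interiors, and shows that each ball independently has a fair chance of carrying a large range. This last estimate must hold for all boundary values and uniformly in $M$, and it is the main difficulty in \cite{IP}. For $M\ge2$ it is proved by classifying the functions on a ball according to two auxiliary vertex sets and verifying a construction case by case. A separate recursive construction treats $M=1$.

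The proof given here has no packing, conditioning or case analysis, and it uses no outside result. We take the maximum of $f$ and a cone that has been rounded to have the same residues as $f$ modulo $\lfloor M/2\rfloor+1$, and we count the preimages of the result. Section \ref{subs.sketch} describes the idea and what it owes to \cite{BYY,IP}.

As in \cite[Corollaries 1.4 and 1.5]{IP}, a bound in terms of the maximum degree follows.

\begin{cor}\label{cor.degree}
Let $G$ be connected, with $n\ge8$ vertices and maximum degree $d$, and put $\rho=\frac{\log\log n-\log3}{2\log(d+1)}$. With probability $1-o_n(1)$, we have $R(f)\ge M\rho$ for $f\in_R\Lip_{v_0}(G;M)$, and $R(f)\ge\rho$ for $f\in_R\Lip_{v_0}(G;\infty)$.
\end{cor}

\begin{proof}[Derivation of Corollary \ref{cor.degree}]
Apply Theorems \ref{thm.main} and \ref{thm.real} with $r=\lfloor2\rho\rfloor+1$, for which $r/2>\rho$ and $m\le(d+1)^{r-1}\le\frac13\log n$.
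\end{proof}

\subsection*{Graphs of logarithmic degree}
Once the degree is logarithmic, the range need not grow. For $n\ge2$, let $C_{n,k}$ be the graph made of $n$ disjoint layers $L_i$ $(i\in\Z_n)$ of size $k$, in which each vertex of $L_i$ is joined to each vertex of $L_{i+1}$. For even $n$, it was shown in \cite[Theorem 3.1]{BYY} that a random $\Z$-homomorphism on $C_{n,k}$ typically takes at most three values when $k-2\log n\to\infty$.

The second main result of I\c{s}\i k and Park \cite[Theorem 1.7]{IP} is an analogue for $M$-Lipschitz functions. It states that if $n$ is even, $\gamma$ exceeds an absolute constant and $k>\gamma M^2\log(Mn)$, then $\pr[R(f)>M+1]=O(1/\gamma)$, and that this probability is $o_n(1)$ if also $\log M=o_n(\log n)$. We prove the following bound, which holds for all values of the parameters.

\begin{thm}\label{thm.cycle}
Let $n\ge2$ and $k,M\ge1$, and put $K=M+1$. Then, for $f\in_R\Lip_{v_0}(C_{n,k};M)$,
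\begin{equation}\label{eq.cycle}
\pr[R(f)>M+1]\le16nK^3e^{-k/(2K)}+8e^{-nk/(2K^2)}.
\end{equation}
\end{thm}

\begin{cor}\label{cor.cycle}
If $\gamma\ge16$ and $k>\gamma M^2\log(Mn)$, then $\pr[R(f)>M+1]\le136(Mn)^{3-\gamma/4}$.
\end{cor}

\noindent This is at most $136\cdot2^{3-\gamma/4}=O(1/\gamma)$, and it is also at most $136/n$. So it gives both assertions of \cite[Theorem 1.7]{IP}, the second without the assumption on $\log M$.

It was suggested in \cite{IP} that $k=\omega(M\log(Mn))$ might be enough for flatness. For even $n$, exactly one more condition is needed.

\begin{cor}\label{cor.sharp}
Let $n\to\infty$ through even values, and let $M=M(n)$ and $k=k(n)$ satisfy $k\ge16M\log(Mn)$. Then $\pr[R(f)\le M+1]\to1$ if and only if $nk/M^2\to\infty$.
\end{cor}

\noindent The extra condition is automatic when $M=O(n)$. It fails, for example, when $M=n^2$ and $k=n^3$.

\begin{proof}[Derivation of Corollaries \ref{cor.cycle} and \ref{cor.sharp}]
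Since $K\le2M$, we have $16nK^3\le128(Mn)^3$. In Corollary \ref{cor.cycle}, both $k/(2K)$ and $nk/(2K^2)$ are at least $\frac\gamma4\ln(Mn)$, so the claim follows from \eqref{eq.cycle}. In Corollary \ref{cor.sharp}, we have $k/(2K)\ge4\ln(Mn)$, so the first term of \eqref{eq.cycle} is at most $128/n$. This proves sufficiency.

For necessity we count functions up to adding a constant, using a family pointed out in \cite{IP}. Put $N=nk$, so that $N\ge32M$. At most $K^N$ classes have range at most $M+1$. On the other hand, there are $(K^2-1)^{N/2}$ functions with values in $\{0,\ldots,M+1\}$ on the even layers and in $\{1,\ldots,M\}$ on the odd layers, and all are $M$-Lipschitz. The proportion of them that omit $0$ or $M+1$ is at most $2e^{-N/(2M+4)}\le1/2$. The others have range $M+2$, and they lie in distinct classes because each has minimum $0$. Hence
\[\frac{\pr[R(f)>M+1]}{\pr[R(f)\le M+1]}\ge\frac12\left(1-\frac1{K^2}\right)^{N/2}\ge\frac12e^{-N/K^2},\]
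and the left side can tend to $0$ only if $N/M^2\to\infty$.
\end{proof}

The proof of \cite[Theorem 1.7]{IP} develops an entropy argument of Kahn \cite{Kahn}. We keep two of its ingredients: recording the interval spanned by each layer, and observing that two adjacent layers have the most freedom when both intervals have size $M+1$. A union bound over sequences of intervals then replaces the entropy estimates.

\medskip\noindent\textit{Organization.} Sections \ref{sec.main}, \ref{sec.real} and \ref{sec.cycle} contain the proofs of Theorems \ref{thm.main}, \ref{thm.real} and \ref{thm.cycle}. Section \ref{sec.cycle} is independent of the other two.

\medskip\noindent\textit{Notation.} From now on $[a,b]$ denotes the integer interval $\{a,a+1,\ldots,b\}$. Maxima and minima of a function are taken over all of $V$ unless another set is named.

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

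Write $\cL=\Lip_{v_0}(G;M)$ and $B(v)=B_{r-1}(v)$. Note that $u\in B(v)$ if and only if $v\in B(u)$. We use the slope $s=\lceil M/2\rceil$ and the modulus $q=\lfloor M/2\rfloor+1$, which satisfy
\begin{equation}\label{eq.sq}
s+q-1=M\qquad\text{and}\qquad2M+1\le4q.
\end{equation}
Set
\[\cF=\{f\in\cL:\max f-\min f<sr\}\qquad\text{and}\qquad U=V\setminus B(v_0).\]

\subsection{Proof sketch}\label{subs.sketch}
Given $f\in\cF$ and $v\in U$, we raise each value of $f$ in steps of $q$ until it is at least the height of a cone of slope $s$ with apex over $v$. This loses little information. The new function has its maximum near $v$, which nearly identifies $v$. It also retains the residues of $f$, which leave only four possibilities for each altered value, however large $M$ is. As there are almost $n$ choices of $v$, the family $\cF$ must be a small part of $\cL$.

Raising a function above a cone inside a ball goes back to \cite[Lemma 2.4]{BYY}, where parity forces steps of size $2$. Windows of width about $M/2$ that rise by $M/2$ per layer appear in \cite[Lemma 3.4]{IP}. Taking maxima of Lipschitz functions and bounding probabilities by counting preimages are standard devices. What we add is the use of residues to remember $f$, and of the maximum to remember $v$.

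\subsection{The double count}
The theorem follows at once from the next lemma.

\begin{lem}\label{lem.map}
There is a map $\cF\times U\to\cL$ under which each element of $\cL$ has at most $m4^m$ preimages.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm.main} assuming Lemma \ref{lem.map}]
Since $|U|\ge n-m$, the lemma gives $(n-m)|\cF|\le m4^m|\cL|$. Every $f\in\cL$ with $R(f)<Mr/2+1$ lies in $\cF$, so \eqref{eq.main} follows. If $m\le c\log n$ with $c<1/2$, then $m4^m\le\frac12n^{2c}\log n$ and $n-m\ge n/2$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.map}]
Given $(f,v)\in\cF\times U$, consider the cone
\[\varphi(u)=\min f+s\,(r-\dist(u,v))\qquad(u\in V).\]
Let $h(u)$ be the least integer with $h(u)\ge\varphi(u)$ and $h(u)\equiv f(u)\pmod q$. We map $(f,v)$ to the pointwise maximum
\[g=\max\{f,h\}.\]
This function has three properties:
\begin{enumerate}
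\item[(a)] $g\equiv f\pmod q$ at every vertex.
\item[(b)] $g=f$ outside $B(v)$. Indeed, there $\varphi(u)\le\min f\le f(u)$, so $h(u)\le f(u)$ by minimality.
\item[(c)] $g(v)>\max f$, because $g(v)\ge\varphi(v)=\min f+sr$ and $f\in\cF$.
\end{enumerate}

We check that $g\in\cL$. Along an edge $\varphi$ changes by at most $s$, and $0\le h-\varphi\le q-1$, so $h$ changes by at most $s+q-1=M$. Thus $g$ is the maximum of two $M$-Lipschitz functions, and is itself $M$-Lipschitz. Also $v_0\notin B(v)$, so $g(v_0)=0$ by (b).

Now fix $g\in\cL$ and a vertex $z$ at which $g$ is largest, and let $(f,v)$ be a preimage of $g$. By (c), $g(z)\ge g(v)>f(z)$, so $z\in B(v)$ by (b). Hence $v\in B(z)$, which leaves at most $m$ choices for $v$.

Given $v$, the values of $f$ outside $B(v)$ are known by (b). Reveal the remaining values in order of increasing distance from $v_0$. Each $u\in B(v)$ has a neighbor closer to $v_0$, whose value is already known, and this confines $f(u)$ to $2M+1\le4q$ consecutive integers. By (a), at most four of them are possible. So there are at most $4^m$ choices for $f$.
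\end{proof}

This completes the proof of Theorem \ref{thm.main}. The following two variations are not used elsewhere.

\begin{remark}
The arguments of \cite{BYY,IP} give a stretched exponential bound on the probability, and so does ours if we use several cones at once. Let $t=\lfloor(n-m)/(2m4^m)\rfloor$ and suppose $t\ge1$. Replace $v$ by a $t$-subset $T$ of $U$, replace $\dist(u,v)$ by $\dist(u,T)$, and replace $B(v)$ by $\bigcup_{v\in T}B(v)$. The balls may overlap. As before $g\in\cL$ and (a)--(c) hold, with (c) valid for every $v\in T$. The set $\{u:g(u)>\max f\}$ therefore contains $T$ and has at most $tm$ elements. So if we fix a listing of $V$ in nonincreasing order of $g$, then $T$ lies among its first $tm$ entries. Consequently
\[\frac{|\cF|}{|\cL|}\le\frac{\binom{tm}{t}4^{tm}}{\binom{n-m}{t}}\le\left(\frac{tm4^m}{n-m}\right)^t\le2^{-t}.\]
For $m\le c\log n$ with $c<1/2$ fixed, this is $\exp(-\Omega(n^{1-2c}/\log n))$.
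\end{remark}

\begin{remark}
The proof works for any $q\in[1,M]$ and $s=M+1-q$, with $4$ replaced by $\lceil(2M+1)/q\rceil$. Fix $0<\epsilon<1$ and take $q=\lceil\epsilon M\rceil$. We find that $R(f)>(1-\epsilon)Mr$ with probability $1-o_n(1)$, provided $m\le c\log n$ for a fixed $c<1/\log\lceil3/\epsilon\rceil$.
\end{remark}

\section{Proof of Theorem \ref{thm.real}}\label{sec.real}

We let $M\to\infty$, as in \cite[Section 4]{IP}, where this passage to the limit is credited to \cite{PSYtree}.

\begin{proof}[Proof of Theorem \ref{thm.real}]
View $P=\Lip_{v_0}(G;\infty)$ as a subset of $\R^{n-1}$, and let $Q=\{f\in P:\max f-\min f<r/2\}$. Both sets are bounded and convex, and $P$ contains a unit cube. The points of $P$ in the lattice $M^{-1}\Z^{n-1}$ are exactly the functions $f/M$ with $f\in\Lip_{v_0}(G;M)$, and such a point lies in $Q$ if and only if $R(f)<Mr/2+1$. Bounded convex sets are Jordan measurable, so \eqref{eq.main} gives
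\[\frac{\vol(Q)}{\vol(P)}=\lim_{M\to\infty}\frac{|Q\cap M^{-1}\Z^{n-1}|}{|P\cap M^{-1}\Z^{n-1}|}\le\frac{m4^m}{n-m}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm.cycle}}\label{sec.cycle}

\subsection*{Set-up}
Recall that $K=M+1$, and put
\[N=nk,\qquad x=2nK^2e^{-k/(2K)},\qquad y=e^{-N/(2K^2)}.\]
The right side of \eqref{eq.cycle} is $8Kx+8y$, so we may assume that $x,y\le1/2$. The bound on $x$ implies $N\ge k\ge K$.

Adding a constant does not change the range, so we may work with the set $\cL_0$ of $M$-Lipschitz functions on $C_{n,k}$ whose minimum on $L_0$ is $0$. The functions $V\to[0,M]$ that attain $0$ are $M$-Lipschitz, and no two of them differ by a constant. Hence
\begin{equation}\label{eq.total}
|\cL_0|\ge K^N-(K-1)^N\ge K^N(1-e^{-N/K})\ge K^N/2.
\end{equation}

The \textit{profile} of $f\in\cL_0$ is the sequence $(I_i)_{i\in\Z_n}$, where $I_i$ is the smallest integer interval containing $f(L_i)$. Since $\min I_0=0$, the interval $I_0$ is determined by its size. If $I_i=[a,b]$, put $I_i^*=[b-M,a+M]$. Every value of $f$ on $L_{i+1}$ is within $M$ of both $a$ and $b$, so
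\begin{equation}\label{eq.dual}
I_{i+1}\subseteq I_i^*\qquad\text{and}\qquad|I_i|+|I_i^*|=2K.
\end{equation}
In particular, $I_i$ and $I_i^*$ each have at most $2K-1$ elements. Call the index $i$ \textit{tight} if $I_{i+1}=I_i^*$, and \textit{loose} otherwise.

\begin{lem}\label{lem.profiles}
With the notation and assumptions above,
\begin{enumerate}
\item[(a)] at most $4Kx\cdot K^N$ functions in $\cL_0$ have a loose index;
\item[(b)] at most $4y\cdot K^N$ functions in $\cL_0$ have no loose index and have range greater than $M+1$.
\end{enumerate}
\end{lem}

\begin{proof}[Derivation of Theorem \ref{thm.cycle} from Lemma \ref{lem.profiles}]
Adding the two bounds and using \eqref{eq.total}, we get $\pr[R(f)>M+1]\le8Kx+8y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.profiles}]
The number of functions with a given profile is at most
\begin{equation}\label{eq.weight}
\prod_{i\in\Z_n}|I_i|^k=\prod_{i\in\Z_n}\big(|I_i||I_{i+1}|\big)^{k/2}.
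\end{equation}

(a) Consider the profiles with exactly $j\ge1$ loose indices. To specify one, choose the loose indices, then $I_0$, and then $I_1,\ldots,I_{n-1}$ in turn. If $i$ is tight, then $I_{i+1}$ is determined by $I_i$. If $i$ is loose, then $I_{i+1}$ is one of the at most $\binom{2K}{2}\le2K^2$ subintervals of $I_i^*$. So there are at most $n^j\cdot2K\cdot(2K^2)^j$ such profiles.

By \eqref{eq.dual} and the AM--GM inequality, $(|I_i||I_{i+1}|)^{1/2}$ is at most $K$ when $i$ is tight, and at most $K-\frac12\le Ke^{-1/(2K)}$ when $i$ is loose. Thus \eqref{eq.weight} is at most $K^Ne^{-jk/(2K)}$ for each of these profiles. Summing over $j$, the number of functions with a loose index is at most
\[2K\cdot K^N\sum_{j\ge1}x^j\le4Kx\cdot K^N.\]

(b) If every index is tight, the profile is determined by the integer $t=|I_0|-K$. When $t=0$ we have $I_0^*=I_0=[0,M]$, so all the intervals equal $[0,M]$ and $R(f)=M+1$. When $t\ne0$, the sizes alternate between $K+t$ and $K-t$ by \eqref{eq.dual}, so \eqref{eq.weight} equals $(K^2-t^2)^{N/2}\le K^Ny^{t^2}$. The number of functions in question is therefore at most
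\[2K^N\sum_{t\ge1}y^{t^2}\le4y\cdot K^N.\qedhere\]
\end{proof}

\end{document}
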